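# A short proof of the Johnson–Levitin–Parnovski theorem on trapped shelf waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Levitin and Parnovski proved that a suitably curved coast traps a continental shelf wave if the logarithm of the depth is increasing and concave. We give a short, self-contained proof. The key inequality follows by factoring a difference of squares into two monotone functions. The argument does not use concavity, so the theorem holds for every increasing depth profile.

## 1. The theorem and what is new

Describe a shelf of width $\delta$ by coordinates $(\xi,\eta)\in S=\mathbb R\times(0,\delta)$, where $\xi$ is arc length along the coast and $\eta$ is distance from it. The depth is $e^{\beta(\eta)}$, with $\beta\in C^1[0,\delta]$. The curvature $\gamma(\xi)$ of the coast is smooth, vanishes outside some interval $[-R,R]$, and satisfies $\gamma>-1/\delta$. Put
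$$h=e^{-\beta},\qquad p=1+\eta\gamma(\xi).$$
Both functions lie between positive constants. Shelf waves are governed by the pencil $\mathcal A(\omega)=\omega\mathcal L-\mathcal M:D\to L^2(S)$, where
$$
\mathcal Lu=-\frac1{hp}\Big[\big(hp^{-1}u_\xi\big)_\xi+\big(hp\,u_\eta\big)_\eta\Big],
\qquad
\mathcal Mu=-\frac{i\beta'}{p}\,u_\xi,
$$
$$D=\{u\in H^2(S):\ u(\cdot,0)=0,\ u_\eta(\cdot,\delta)=0\}.$$
Its *discrete spectrum* consists of the isolated eigenvalues $\omega$ at which $\mathcal A(\omega)$ is Fredholm.

**Theorem.** *Let $\beta$ be nondecreasing and nonconstant. There is a constant $C_\beta>0$, depending only on the profile $\beta$, such that $\mathcal A$ has nonempty discrete spectrum whenever*
$$\int_{\mathbb R}\gamma\,d\xi>C_\beta\int_{\mathbb R}\gamma^2\,d\xi.\tag{1}$$

In particular, it suffices that $0\le\gamma<1/C_\beta$ and $\gamma\not\equiv0$. The constant is given in (8).

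### Previous results

Johnson, Levitin and Parnovski [JLP, Theorem 4.1] proved this under the hypotheses
$$\beta'>0,\qquad \beta''<0,\qquad |\gamma|\le A/\delta\quad\text{for a fixed }A<1.$$
Their formula for the constant contains a factor $1/(1-A)$. Later work, such as [KJ, RJ], studies trapping by asymptotic and numerical methods. I know of no other proof of the theorem, so [JLP] is the proof to compare with.

I keep their variational strategy, which is to test with the highest-frequency wave of the straight shelf, multiplied by a slowly decaying cutoff. This device goes back to Goldstone and Jaffe [GJ]. Dittrich and Kříž [DK] applied it to the Laplacian with the present boundary conditions. The quantities $\Omega,\phi,\alpha,J$ below also appear in [JLP], as $\Omega_*,\phi_*,\alpha_\bullet,-I_1$.

### What is new

1. **The key inequality $J>0$ follows from one differentiation.** In [JLP, Lemmas 4.5 and 4.6] it is rewritten as a determinant of four integrals and transformed by three integrations by parts. It is then estimated by a separately proved Chebyshev-type inequality, which requires concavity of $\beta$. Identity (5) replaces all of this and needs no concavity.

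2. **The trial function is evaluated by completing a square.** The exact identity (7) includes the cutoff, so no lemma on non-integrable trial functions [JLP, Lemma 4.4] is needed. One value of a parameter in this identity recovers the constant of [JLP]. Another gives a constant independent of $A$.

The spectral part is also reduced. A standard Weyl-sequence argument replaces the min–max principle for pencils, the analysis of the transversal spectra and the determination of the essential spectrum [JLP, Proposition 3.3 and Lemmas 3.4–3.6], parts of which are only sketched there.

No result of [JLP] is used. Beyond calculus, the proof needs only textbook facts: basic Sobolev space theory, uniqueness for linear ODEs, Plancherel's theorem, Weyl's criterion and $H^2$ regularity.

## 2. Proof

### Step 1. The highest wave on a straight shelf

For $f\in W=\{f\in H^1(0,\delta):f(0)=0\}$ write
$$\|f\|^2=\int_0^\delta h|f|^2\,d\eta,\qquad b[f]=\int_0^\delta\beta'h|f|^2\,d\eta,$$
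and set
$$\Omega=\sup_{0\ne f\in W}\frac{b[f]}{2\|f\|\,\|f'\|}>0 .$$

Take a maximizing sequence with $\|f_n\|=1$. Replacing $f_n$ by $|f_n|$, we may assume $f_n\ge0$. Since $b[f_n]\le\max\beta'$, the norms $\|f_n'\|$ are bounded. A subsequence therefore converges uniformly, and weakly in $H^1$, to some $\phi\in W$ with $\phi\ge0$ and $\|\phi\|=1$. As $0<\|\phi'\|\le\liminf\|f_n'\|$, the supremum is finite and attained at $\phi$. Put $\alpha=\|\phi'\|$, so that
$$b[\phi]=2\alpha\Omega .\tag{2}$$

By the inequality $2xy\le x^2+y^2$,
$$k\,b[f]\le\Omega\big(\|f'\|^2+k^2\|f\|^2\big)\qquad(k\in\mathbb R,\ f\in W),\tag{3}$$
with equality for $k=\alpha$, $f=\phi$. Hence $\phi$ satisfies the Euler–Lagrange equation
$$(h\phi')'=\alpha^2h\phi-\Omega^{-1}\alpha\beta'h\phi,\qquad \phi(0)=\phi'(\delta)=0.\tag{4}$$
In particular $\phi\in C^2[0,\delta]$. By uniqueness for this ODE, $\phi$ and $\phi'$ have no common zero. Thus $\phi'(0)>0$ and $\phi(\delta)>0$.

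### Step 2. The key inequality

Let $E=h(\phi'^2-\alpha^2\phi^2)$. By the choice of $\alpha$, we have $\int_0^\delta E\,d\eta=0$. Factor
$$hE=z_+z_-,\qquad z_\pm=e^{\mp\alpha\eta}\,h\,(\phi'\pm\alpha\phi).$$
By (4) and $h'=-\beta'h$,
$$z_\pm'=-\alpha\,(\Omega^{-1}\pm1)\,e^{\mp\alpha\eta}\,\beta'h\phi .\tag{5}$$
The right side is a constant times a nonnegative function, so **both factors are monotone**.

The factor $z_+$ is positive at both endpoints, hence everywhere. The factor $z_-$ is positive at $0$ and negative at $\delta$. If $\eta_0$ is a zero of $z_-$, it follows that $(\eta_0-\eta)E\ge0$ on $[0,\delta]$, with strict inequality near the endpoints. Therefore
$$J:=-\int_0^\delta\eta E\,d\eta=\int_0^\delta(\eta_0-\eta)E\,d\eta>0 .\tag{6}$$

### Step 3. A trial function

In $L^2(S,hp\,d\xi\,d\eta)$, the quadratic forms of $\mathcal L$ and $\mathcal M$ are
$$\ell[u]=\iint_S h\big(p^{-1}|u_\xi|^2+p|u_\eta|^2\big),\qquad m[u]=\iint_S\beta'h\,\operatorname{Im}(\bar u\,u_\xi).$$
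Here and below, double integrals are taken with respect to $d\xi\,d\eta$. Both forms are defined on $V=\{u\in H^1(S):u(\cdot,0)=0\}$. We look for $u\in V$ with $m[u]>\Omega\,\ell[u]$.

Fix $c\in[0,\delta]$ and let $s(\xi)$ be arc length along the curve $\eta=c$, so that $s'=q:=1+c\gamma$. For $\varepsilon>0$ take
$$u=g(\xi)\,\phi(\eta)\,e^{i\alpha s(\xi)},\qquad g(\xi)=e^{-\varepsilon\max(|\xi|-R,\,0)}.$$
We have $\int g'^2\,d\xi=\varepsilon$, and $p=1$ wherever $g'\neq0$. Using $\|\phi\|=1$ and (2), we get
$$\ell[u]=\varepsilon+\iint_S g^2h\Big(p\,\phi'^2+\frac{q^2}{p}\,\alpha^2\phi^2\Big),\qquad \Omega^{-1}m[u]=\iint_S 2q\,g^2h\,\alpha^2\phi^2 .$$
Subtract and complete the square:
$$\ell[u]-\Omega^{-1}m[u]=\varepsilon+\iint_S g^2\Big(pE+\frac{(q-p)^2}{p}\,\alpha^2h\phi^2\Big).$$
Now $\int_0^\delta pE\,d\eta=-J\gamma$ and $q-p=(c-\eta)\gamma$, while $g=1$ on the support of $\gamma$. Hence
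$$\ell[u]-\Omega^{-1}m[u]=\varepsilon-J\int_{\mathbb R}\gamma\,d\xi+\alpha^2\iint_S\gamma^2\,\frac{(c-\eta)^2}{p}\,h\phi^2 .\tag{7}$$

Choose $c=\delta$. Since $p\ge(\delta-\eta)/\delta$, we have $(\delta-\eta)^2/p\le\delta^2$. The last term in (7) is then at most $\alpha^2\delta^2\int\gamma^2\,d\xi$. Set
$$C_\beta=\frac{\alpha^2\delta^2}{J}.\tag{8}$$
By (1) and (6), the right side of (7) is negative for small $\varepsilon$. Thus
$$\omega:=\sup_{0\ne u\in V}\frac{m[u]}{\ell[u]}>\Omega .$$

### Step 4. The number $\omega$ lies in the discrete spectrum

By Poincaré's inequality in $\eta$, the norm $\ell[\cdot]^{1/2}$ is equivalent to the $H^1$ norm on $V$. On the Hilbert space $(V,\ell)$, the bounded real form $m$ is represented by a bounded self-adjoint operator $T$, and $\omega=\max\operatorname{spec}T$.

If $v\in V$ vanishes for $|\xi|\le R$, then the unitary Fourier transform in $\xi$ and (3) give
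$$m[v]=\int_{\mathbb R}k\,b[\hat v(k,\cdot)]\,dk\le\Omega\iint_S h\big(|v_\eta|^2+|v_\xi|^2\big)=\Omega\,\ell[v].\tag{9}$$

Let $\lambda$ be any point of $\operatorname{spec}T$ that is not an isolated eigenvalue of finite multiplicity. Weyl's criterion [RS, Theorem VII.12] gives unit vectors $u_n\rightharpoonup0$ in $(V,\ell)$ with $(T-\lambda)u_n\to0$, so $m[u_n]\to\lambda$. By Rellich's theorem, $u_n\to0$ in $L^2$ of the rectangle $|\xi|<R+1$.

Fix a smooth function $\chi(\xi)$ with values in $[0,1]$, equal to $0$ for $|\xi|\le R$ and to $1$ for $|\xi|\ge R+1$. Then
$$m[u_n]-m[\chi u_n]=\iint_S(1-\chi^2)\,\beta'h\,\operatorname{Im}(\bar u_n\,\partial_\xi u_n)\to0 .$$
Also $\ell[\chi u_n]\le1+o(1)$, because $\chi'u_n\to0$ in $L^2$. Applying (9) to $\chi u_n$ gives $\lambda\le\Omega$. Since $\omega>\Omega$, it follows that $\omega$ is an isolated eigenvalue of $T$ of finite multiplicity.

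It remains to pass from $T$ to $\mathcal A$. The map $\mathcal L:D\to L^2(S)$ is an isomorphism, by the Riesz representation theorem and $H^2$ regularity. (For a weak solution, difference quotients in $\xi$ give $u_\xi\in H^1$, and the equation then gives $u_{\eta\eta}\in L^2$.) So $T=\mathcal L^{-1}\mathcal M$ maps $V$ into $D$. Consequently, for $\lambda\ne0$, $u\in V$ and $F\in L^2(S)$,
$$(\lambda-T)u=\mathcal L^{-1}F\quad\Longleftrightarrow\quad u\in D\ \text{ and }\ \mathcal A(\lambda)u=F .$$
Thus $\mathcal A(\lambda)$ has the same kernel as $\lambda-T$, and it is invertible, or Fredholm, whenever $\lambda-T$ is. Hence $\omega$ belongs to the discrete spectrum of $\mathcal A$, and it lies above the essential spectrum. $\qquad\blacksquare$

## 3. The original constant

The proof also gives the quantitative form of the theorem in [JLP]. Suppose $\gamma\ge-A/\delta$ with $0\le A<1$, so that $p\ge1-A$. Taking $c=0$ in (7) shows that the Theorem remains true with $C_\beta$ replaced by
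$$\frac{\alpha^2}{(1-A)\,J}\int_0^\delta\eta^2h\phi^2\,d\eta .$$
This is exactly the constant $I_2/(-I_1)$ of [JLP, §4], now obtained without any assumption on $\beta''$.
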